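\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[pdfencoding=auto]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newenvironment{again}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\op}{\textup{op}}
\newcommand{\Cat}{\textup{\textsf{Cat}}}
\newcommand{\Set}{\textup{\textsf{Set}}}
\newcommand{\Bim}{\textup{\textsf{Bim}}}
\newcommand{\Fun}{\textup{\textsf{Fun}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
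\newcommand{\Ten}{\mathbb{T}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\po}[1]{\mathbin{\underset{#1}{\amalg}}}

\begin{document}

\title{The colimits of \texorpdfstring{$n$}{n}-categories that are \texorpdfstring{$(\infty,n)$}{(infinity,n)}-categorical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A colimit of $n$-categories, when computed among $(\infty,n)$-categories, may acquire nontrivial cells in all dimensions. We characterize, for every $n$, the weights for which this never happens. They are those that admit a two-sided calculus of fractions, up to Morita equivalence, and whose associated weights on hom objects have the same property one dimension lower. For conical colimits and $n\geq 1$, the criterion reduces to the classical Ore conditions on the indexing category. We also determine the sieves of $n$-categories along which all pushouts are $(\infty,n)$-categorical. This extends the theorem of Hackney, Ozornova, Riehl, and Rovelli on Dwyer maps to all dimensions, with a hypothesis that is necessary as well as sufficient.
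\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Weak $n$-categories form a full reflective subcategory $\Cat_n$ of the $(\infty,1)$-category $\Cat_{(\infty,n)}$. A diagram of $n$-categories therefore has two colimits, and the one formed in $\Cat_n$ is only a truncation of the one formed in $\Cat_{(\infty,n)}$. When they agree, the colimit is said to be \emph{$(\infty,n)$-categorical}. Knowing this in advance lets one replace a homotopy coherent calculation by a classical one, as in the proof of the $(\infty,2)$-categorical pasting theorem \cite{Pasting}.

Familiar constructions behave quite differently, even for $n=1$. The cocomma object of a span $\one\leftarrow I\to\one$, formed among $(\infty,1)$-categories, has two objects, and the space of maps from the first to the second is the classifying space of $I$. So cocomma objects of 1-categories create every homotopy type. On the other hand, the lax colimit of any diagram of 1-categories indexed by a 1-category is its Grothendieck construction \cite{GHN}, which is a 1-category.

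The answer also depends on $n$. Homotopy quotients by group actions preserve 1-categories but not sets. We will meet a shape whose colimits preserve sets but not 1-categories.

Hackney, Ozornova, Riehl, and Rovelli \cite{HORR} proved that pushouts along Thomason's Dwyer maps are $(\infty,1)$-categorical. A Dwyer map is a sieve $A\subset B$ such that each presheaf $B(-,b)|_A$ is empty or representable. These presheaves matter because the new hom objects in a pushout along a sieve are colimits weighted by them. The same is true in every dimension. So the study of pushouts and the study of general colimits lead to one problem: decide which weighted colimits are always $(\infty,n)$-categorical. The purpose of this paper is to give a necessary and sufficient condition, for all $n$.

\begin{defn}\label{defn:flat}
Let $\cK$ be a small category enriched in $\Cat_{(\infty,n)}$. A weight $W\colon\cK^\op\to\Cat_{(\infty,n)}$ is \textbf{$n$-flat} if the weighted colimit $W*D$ is an $n$-category for every diagram $D\colon\cK\to\Cat_{(\infty,n)}$ whose values are $n$-categories.\footnote{The name follows the ``discretely flat'' functors of \cite{HORR}. We do not ask that $W*-$ preserve finite limits.}
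\end{defn}

Suppose $n\geq1$. Objects $v\in W(k)$ and $y\in D(k)$ determine an object $[v,y]$ of $W*D$. Some morphisms from $[v,y]$ to another such object $[v',z]$ are easy to write down. Choose a cospan $k\xrightarrow{p}m\xleftarrow{q}k'$, an object $u\in W(m)$, and morphisms $v\to p^*u$, $py\to qz$, and $q^*u\to v'$. These give a \emph{fraction}
\[
[v,y]\longrightarrow[p^*u,y]\simeq[u,py]\longrightarrow[u,qz]\simeq[q^*u,z]\longrightarrow[v',z].
\]
The fractions are organized by a weighted colimit of $(\infty,n-1)$-categories.

\begin{defn}\label{defn:homweight}
Let $\cK\ang{k,k'}$ be the $\Cat_{(\infty,n-1)}$-enriched category of cospans $(m,p,q)$, in which the hom object from $(m,p,q)$ to $(m',p',q')$ is
\[
\int^{h\in\cK(m,m')}\cK(k,m')(p',hp)\times\cK(k',m')(hq,q').
\]
For $v\in W(k)$ and $v'\in W(k')$, the \textbf{hom weight} $W\ang{v,v'}$ on $\cK\ang{k,k'}$ is
\[
W\ang{v,v'}(m,p,q)=\int^{u\in W(m)}W(k)(v,p^*u)\times W(k')(q^*u,v').
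\]
For $y\in D(k)$ and $z\in D(k')$, put $D\ang{y,z}(m,p,q)=D(m)(py,qz)$. Forming fractions defines a map
\begin{equation}\label{eq:lambda}
\lambda\colon W\ang{v,v'}*D\ang{y,z}\longrightarrow(W*D)([v,y],[v',z]).
\end{equation}
\end{defn}

These data are constructed coherently in \S\ref{sec:collages}. In general $\lambda$ is far from invertible, since a composite of fractions need not be a fraction. The condition that rules this out is stated in terms of the following class of maps.

\begin{defn}\label{defn:Morita}
A map of spaces is a \textbf{Morita equivalence} if it is an equivalence. For $m\geq1$, a functor $\phi\colon H\to T$ of $(\infty,m)$-categories is a \textbf{Morita equivalence} if all of its \emph{unit} and \emph{counit} maps
\[
H(h,h')\to T(\phi h,\phi h'),\qquad\int^{h\in H}T(t,\phi h)\times T(\phi h,t')\to T(t,t')
\]
are Morita equivalences of $(\infty,m-1)$-categories.

A weight $W$ is \textbf{Ore} if the maps \eqref{eq:lambda} are Morita equivalences whenever $D=\cK(j,-)$ is corepresentable. We call these the \textbf{Ore maps} of $W$.
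\end{defn}

The Ore condition involves only $\cK$ and $W$. For $n=1$ it says that, given a span $k\xleftarrow{g}j\xrightarrow{f}k'$, each morphism $g^*v\to f^*v'$ of $W(j)$ has a contractible space of factorizations
\[
g^*v\longrightarrow g^*p^*u\longrightarrow f^*q^*u\longrightarrow f^*v'
\]
into a morphism coming from $W(k)$, one coming from a 2-cell $pg\Rightarrow qf$, and one coming from $W(k')$.

Our main result is that a calculus of fractions is the only reason for a type of colimit to be $(\infty,n)$-categorical.

\begin{thm}\label{thm:main}
Let $n\geq1$ and let $\cK$ be a small $(n+1)$-category. A weight $W\colon\cK^\op\to\Cat_{(\infty,n)}$ is $n$-flat if and only if it is Ore and all of its hom weights are $(n-1)$-flat. In that case \eqref{eq:lambda} is a Morita equivalence for every diagram $D$ of $(\infty,n)$-categories.
\end{thm}

Morita equivalences cannot be replaced by equivalences here, already for $n=2$; see Example \ref{ex:Morita}. The theorem can be iterated, since an indexing category can always be replaced by its truncation (Lemma \ref{lem:truncate}). After $n$ steps one reaches diagrams of sets, where there is a test in the style of Baer's criterion.

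\begin{prop}\label{prop:zero}
A space-valued weight $W$ on a $1$-category $\cK$ is $0$-flat if and only if $W*X'\to W*X$ is an injection of sets whenever $X\colon\cK\to\Set$ is a quotient of a corepresentable functor and $X'\subset X$ is a subfunctor.
\end{prop}

For conical colimits the criterion becomes elementary. Say that a 1-category satisfies the \textbf{Ore conditions} if
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} every span can be completed to a commutative square, and
\item\label{O2} whenever $fe=ge$, there is a morphism $t$ with $tf=tg$.
\end{enumerate}

\begin{thm}\label{thm:conical}
Let $n\geq1$ and let $J$ be a small $1$-category. The inclusion $\Cat_n\hookrightarrow\Cat_{(\infty,n)}$ preserves all colimits of shape $J$ if and only if $J$ satisfies the Ore conditions.
\end{thm}

Finally we return to pushouts. A \textbf{sieve} in an $n$-category $B$ is the fiber over $0$ of a functor from $B$ to the arrow category $\two$.

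\begin{thm}\label{thm:sieve}
Let $n\geq1$ and let $A$ be a sieve in an $n$-category $B$. The inclusion $\Cat_n\hookrightarrow\Cat_{(\infty,n)}$ preserves all pushouts along $A\subset B$ if and only if the weight $B(-,b)|_A$ is $(n-1)$-flat for each object $b$. If $B$ is a $1$-category and $n\geq2$, this holds if and only if each comma category $A/b$ satisfies the Ore conditions.
\end{thm}

Empty and representable weights are flat in every dimension, so this recovers \cite[Theorem 1.6]{HORR}. That theorem has been extended in two other directions. Haine, Ramzi, and Steinebrunner \cite{HRS} compute the mapping spaces in a pushout of $(\infty,1)$-categories along any fully faithful functor. The case $n=1$ of Theorem \ref{thm:sieve} can be read off from their formulas; for enriched fully faithful functors see \cite{GepnerHeine}. Henry \cite{Henry} gives a sufficient condition, in terms of rewriting, for a pushout of 1-categories to be $(\infty,1)$-categorical.

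The principle that a calculus of fractions \cite{GZ} prevents the appearance of higher homotopy goes back to Dwyer and Kan \cite{DK}. What Theorem \ref{thm:main} adds is the form this calculus takes for an arbitrary weight in an arbitrary dimension, and above all its necessity. Our Morita equivalences iterate the classical notion of enriched category theory \cite{Lawvere}; compare the higher idempotent completions of \cite{GJF} and the Cauchy completions of \cite{Cauchy}. We stress that our $n$-categories are weak, and that our results concern all diagrams for a given weight. An individual colimit can be $(\infty,n)$-categorical for other reasons.

In \S\ref{sec:collages}, we study diagrams of collages and construct the hom weights. In \S\ref{sec:Morita}, we show that Morita equivalences are stable under colimits and cannot change whether something is an $n$-category. In \S\ref{sec:main}, we prove Theorem \ref{thm:main} and Proposition \ref{prop:zero}. In \S\ref{sec:applications}, we deduce Theorems \ref{thm:conical} and \ref{thm:sieve} and work out further examples.

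\section{Diagrams of collages}\label{sec:collages}

All categories, colimits, and coends are meant in the homotopy invariant sense. We take $\Cat_{(\infty,0)}$ to be spaces and $\Cat_{(\infty,n)}$ to be complete categories enriched in $\Cat_{(\infty,n-1)}$ \cite{GH,Haugseng}. It is presentable and cartesian closed. A $0$-category is a set, and an $n$-category is an $(\infty,n)$-category whose hom objects are $(n-1)$-categories. The reflection $\tau\colon\Cat_{(\infty,n)}\to\Cat_n$ preserves finite products \cite[5.7.18, \S6.1]{GH}, so $\Cat_n$ is closed under limits and under exponentiation by arbitrary $(\infty,n)$-categories. It is also closed under coproducts and filtered colimits, which are computed on hom objects.

We use three facts about enrichment in a presentable cartesian closed base $\cX$.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} An $\cX$-category with space of objects $X$ is an algebra in $\Fun(X\times X,\cX)$ under matrix multiplication. Completion is the localization at the fully faithful and essentially surjective functors \cite{GH,Hinich}.
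\item\label{E2} The presheaf category $\cP(C)$ is the free presentable $\cX$-module on $C$. In particular $\cP$ preserves colimits, and the colimit-preserving $\cX$-linear functors $\Fun(\cK,\cX)\to\cX$ are exactly the weighted colimit functors \cite{HinichColimits,Heine}.
\item\label{E3} Suppose that a presentable $\cX$-module has a set of objects $F_i$ whose $\cX$-valued hom functors are jointly conservative and preserve colimits and tensors. Then it is equivalent to $\Fun(\cK,\cX)$, where $\cK(i,j)=\hom(F_j,F_i)$, and $F_i$ corresponds to $\cK(i,-)$ \cite[\S1]{RZ}.
\end{enumerate}

Fix $n\geq1$ and write $\cV=\Cat_{(\infty,n-1)}$ and $\cU=\Cat_{(\infty,n)}$. For $A,B\in\cU$, let $\Bim(A,B)$ be the category of $\cV$-valued bimodules $M(a,b)$, contravariant in $a$ and covariant in $b$. Colimits of bimodules and the action $S\cdot M$ of objects $S\in\cV$ are computed pointwise, and tensor products are coends. Functors $f\colon A\to C$ and $g\colon B\to C$ give a bimodule $C(f,g)$.

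For $O\in\cU$, algebras in $\Bim(O,O)$ are the same as algebras under $O$ \cite[3.4.1.7]{HA}. By \ref{E1}, they are therefore equivalent to the essentially surjective functors $e\colon O\to C$, which form a coreflective subcategory of $\cU_{O/}$. This has two consequences.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The functor $\cU_{O/}\to\Bim(O,O)$ given by $C\mapsto C(e,e)$ has a left adjoint $\Ten_O$, and $(\Ten_OM)(e,e)\simeq\coprod_{r\geq0}M^{\otimes r}$.
\item\label{A2} Essentially surjective functors are closed under colimits in $\cU_{O/}$. On these, $C\mapsto C(e,e)$ is conservative and preserves geometric realizations.
\end{enumerate}

We regard $M\in\Bim(A,B)$ as a bimodule on $A\amalg B$ whose other entries are empty. Its \emph{collage} is $\Ten_{A\amalg B}M$. By \ref{A1}, the collage contains $A$ and $B$ as full subcategories and has $M$ as its remaining homs. A functor from it to $C$ consists of $f\colon A\to C$, $g\colon B\to C$, and a map $M\to C(f,g)$. This identifies $\Bim(A,B)$ with the fiber over $(A,B)$ of the functor $\partial\colon\cU_{/\two}\to\cU\times\cU$ that takes the fibers over $0$ and $1$; cf.\ \cite{Hinich}.

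We use the same symbol for a bimodule and its collage. Thus the unit bimodule on $A$ is $A\times\two$. The one exception is that the collage of $S\in\cV=\Bim(\one,\one)$ is written $\Sigma S$.

\begin{lem}\label{lem:collage}
$\quad$
\begin{enumerate}[label=(\roman*)]
\item\label{col:ext} The pushout of $M\in\Bim(A,B)$ along $f\amalg g\colon A\amalg B\to A'\amalg B'$ is the collage of $A'(1,f)\otimes_AM\otimes_BB'(g,1)$. We call it the \emph{extension} of $M$.
\item\label{col:wedge} For $M_i\in\Bim(A_{i-1},A_i)$, the colimit $M_1\amalg_{A_1}\dots\amalg_{A_{r-1}}M_r$ contains each $A_i$ fully faithfully. Its homs from $A_i$ to $A_j$ are $M_{i+1}\otimes\dots\otimes M_j$ for $i<j$, and are empty for $i>j$.
\item\label{col:attach} Let $P\in\Bim(A,O)$ and $Q\in\Bim(O,B)$, and let $P\otimes Q\leftarrow M\to N$ be a span in $\Bim(A,B)$. Then $(P\amalg_OQ)\amalg_MN$ has the same homs as $P\amalg_OQ$, except that those from $A$ to $B$ are $(P\otimes Q)\amalg_MN$.
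\end{enumerate}
\end{lem}

\begin{proof}
In \ref{col:ext}, both sides have the same universal property. The colimit in \ref{col:wedge} has the universal property of $\Ten_{\amalg A_i}(\coprod M_i)$, so \ref{A1} applies.

For \ref{col:attach}, work under $Z=A\amalg O\amalg B$ and write the pushout as the geometric realization of its bar construction. In degree $r$ this is $\Ten_Z(P\amalg Q\amalg M^{\amalg r}\amalg N)$. By \ref{A1}, its homs from $A$ to $B$ are $(P\otimes Q)\amalg M^{\amalg r}\amalg N$, and its other homs are those of $P\amalg_OQ$. Now apply \ref{A2}.
\end{proof}

Next fix a small $\cU$-category $\cK$ and a weight $W$. Write $\Phi=W*-$ and $\cK_k=\cK(k,-)$, so that $\Phi\cK_k=W(k)$. We identify an object $y\in D(k)$ with a map $y\colon\cK_k\to D$. Then $[v,y]$ is the image of $v$ under $\Phi y$.

For diagrams $A,B\in\Fun(\cK,\cU)$, let $\Bim(A,B)$ be the fiber over $(A,B)$ of
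\[
\partial\colon\Fun(\cK,\cU_{/\two})\to\Fun(\cK,\cU)\times\Fun(\cK,\cU).
\]
Its objects are diagrams of collages.

\begin{lem}\label{lem:diagrams}
Let $A$ and $B$ be diagrams.
\begin{enumerate}[label=(\roman*)]
\item\label{dia:linear} $\Bim(A,B)$ is a presentable $\cV$-module, and $\Phi$ induces a $\cV$-linear functor $\Bim(A,B)\to\Bim(\Phi A,\Phi B)$ that preserves colimits and extensions.
\item\label{dia:adj} The forgetful functor $\Bim(A,B)\to\Fun(\cK,\cU)_{A\amalg B/}$ has a right adjoint $D\mapsto D(f,g)$, computed pointwise.
\item\label{dia:gen} For $a\in A(m)$ and $b\in B(m)$, let $F(m,a,b)$ be the extension of $\cK_m\times\two$ along $a$ and $b$. It corepresents the $\cV$-valued functor $P\mapsto P(m)(a,b)$. These functors are jointly conservative and preserve colimits and tensors.
\end{enumerate}
\end{lem}

\begin{proof}
The functor $\Sigma\colon\cV\to\cU_{/\two}$ preserves products, so $S\cdot M=\Sigma S\times_\two M$ defines an action of $\cV$ on $\cU_{/\two}$. It commutes with the action of $\cU$, and it lies over the trivial action on $\cU\times\cU$.

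The three functors $S\cdot-$, $\partial$, and $\cU_{/\two}\to\cU$ are $\cU$-linear and have right adjoints. These are $M\mapsto M^S$, the collage $(A,B)\mapsto A\star B$ of the terminal bimodule, and $C\mapsto C\times\two$. So all three commute with weighted colimits, and the adjunctions lift pointwise to diagrams. In particular $\cV$ acts on $\Bim(A,B)$, and $\Phi$ induces a $\cV$-linear functor as claimed. The category $\Bim(A,B)$ is accessible, and it has colimits, computed in $\Fun(\cK,\cU)_{A\amalg B/}$. Since $\Phi$ preserves colimits of diagrams, \ref{dia:linear} follows.

For \ref{dia:adj}, take $D(f,g)=(A\star B)\times_{D\star D}(D\times\two)$. For \ref{dia:gen}, note that $S\cdot F(m,a,b)$ is the extension of $\cK_m\times\Sigma S$. A map from it to $P$ is a functor $\Sigma S\to P(m)$ with endpoints $a$ and $b$, that is, a map $S\to P(m)(a,b)$. The last assertion holds because everything is computed pointwise.
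\end{proof}

Take $A=\cK_k$ and $B=\cK_{k'}$. By \ref{E3}, there is a $\cV$-category $\cK\ang{k,k'}$ with
\[
\Bim(\cK_k,\cK_{k'})\simeq\Fun(\cK\ang{k,k'},\cV),
\]
and by \ref{E2} there are weights $W\ang{v,v'}$ with
\begin{equation}\label{eq:homweight}
(\Phi P)(v,v')\simeq W\ang{v,v'}*P.
\end{equation}
Applying Lemma \ref{lem:collage}\ref{col:ext} to $F(m,p,q)(m')$ and to $\Phi F(m,p,q)$ gives the two coends of Definition \ref{defn:homweight}.

For any maps of diagrams $f\colon A\to D$ and $g\colon B\to D$, the image under $\Phi$ of the counit $D(f,g)\to D$ is adjoint to a map of bimodules
\[
\lambda(f,g)\colon\Phi(D(f,g))\longrightarrow(\Phi D)(\Phi f,\Phi g),
\]
natural in the cospan $(f,g)$. The map \eqref{eq:lambda} is the component of $\lambda(y,z)$ at $(v,v')$.

The tensor product $P_1\otimes\dots\otimes P_r$ of diagrams of collages is defined as $D(f,g)$, where $D$ is the colimit of Lemma \ref{lem:collage}\ref{col:wedge} and $f,g$ are the inclusions of its ends. Since $\Phi$ preserves this colimit, $\lambda(f,g)$ is a map
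\[
\mu(P_1,\dots,P_r)\colon\Phi(P_1\otimes\dots\otimes P_r)\longrightarrow\Phi P_1\otimes\dots\otimes\Phi P_r.
\]
So $\mu$ is a special case of $\lambda$. The next lemma goes the other way, and is used in both directions of the main theorem.

\begin{lem}\label{lem:key}
Let $y\colon A\to O$ and $z\colon B\to O$ be maps of diagrams. Let $I\in\cU$, $G\in\Bim(\one,I)$, and $G'\in\Bim(I,\one)$, and put $S_0=G\otimes_IG'$. Define
\[
P=(A\times G)\po{A\times I}(O\times I),\qquad Q=(O\times I)\po{B\times I}(B\times G').
\]
Then $P\otimes Q\simeq S_0\cdot O(y,z)$ and $\mu(P,Q)\simeq S_0\cdot\lambda(y,z)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:collage}\ref{col:ext}, at each object of $\cK$ we have
\begin{equation}\label{eq:PQ}
P(a,(o,i))\simeq O(ya,o)\times G(i),\qquad Q((o,i),b)\simeq O(o,zb)\times G'(i).
\end{equation}
Put $C=G\amalg_IG'$, and call its two end objects $0$ and $2$, so that $C(0,2)=S_0$. There is an evident map $P\amalg_{O\times I}Q\to O\times C$. By \eqref{eq:PQ}, Fubini, and the co-Yoneda lemma, it is an equivalence on homs from $A$ to $B$. This proves the first claim.

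The functor $\Phi$ preserves pushouts, and products with objects of $\cU$. So it carries this map to the analogous one built from $\Phi y$ and $\Phi z$, which is an equivalence on homs from $\Phi A$ to $\Phi B$ for the same reason. Naturality of $\lambda$ now identifies $\mu(P,Q)$ with $\lambda((y,0),(z,2))$. The latter is adjoint to the image under $\Phi$ of the product of counits $O(y,z)\times_\two\Sigma S_0\to O\times C$, so it is $S_0\cdot\lambda(y,z)$.
\end{proof}

\section{Morita equivalences}\label{sec:Morita}

We need two properties of the maps introduced in Definition \ref{defn:Morita}.

\begin{prop}\label{prop:Morita}
Let $m\geq0$.
\begin{enumerate}[label=(\roman*)]
\item\label{mor:sat} Morita equivalences of $(\infty,m)$-categories contain the equivalences and satisfy two-of-three. They are closed under colimits in the arrow category and under products with a fixed object.
\item\label{mor:trunc} If $\phi\colon H\to T$ is a Morita equivalence, then $H$ is an $m$-category if and only if $T$ is.
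\end{enumerate}
\end{prop}

\begin{proof}
The case $m=0$ is clear. Let $m\geq1$, and assume both statements in $\cX=\Cat_{(\infty,m-1)}$.

Given a small family of Morita equivalences of $(\infty,m)$-categories, collect all of their unit and counit maps. Let $L\colon\cX\to\cX'$ be the localization at the products of these maps with the members of a set that generates $\cX$ under colimits. Then $L$ preserves finite products, and $\cX'\subset\cX$ is presentable and closed under limits and exponentials. By \ref{mor:sat} for $m-1$, the Morita equivalences in $\cX$ form a strongly saturated class containing the maps we have inverted. Hence every map inverted by $L$ is a Morita equivalence \cite[5.5.4.15]{HTT}.

Write $LC$ for the $\cX'$-category obtained from $C$ by applying $L$ to hom objects. Any functor $\phi\colon H\to T$ induces an adjunction $\phi_!\dashv\phi^*$ between $\cP(LH)$ and $\cP(LT)$, in which both functors preserve colimits and tensors. On representables, its unit and counit are obtained by applying $L$ to the unit and counit maps of $\phi$. So $\phi_!$ is an equivalence exactly when $L$ inverts those maps. In particular, $\phi_!$ is an equivalence for the members of the given family, and if $\phi_!$ is an equivalence then $\phi$ is a Morita equivalence.

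The functor $C\mapsto\cP(LC)$ preserves colimits by \ref{E2}. Since the family was arbitrary, this gives two-of-three and closure under colimits. The unit and counit maps of $\phi\times Z$ are those of $\phi$ multiplied by hom objects of $Z$. This completes the proof of \ref{mor:sat}.

For \ref{mor:trunc}, if $T$ is an $m$-category then so is $H$, by the inductive hypothesis applied to the unit maps. Suppose that $H$ is an $m$-category, and choose $L$ as above for $\phi$. By induction, $X\in\cX$ is an $(m-1)$-category if and only if $LX$ is.

Every presheaf is a colimit of tensors of representables, so the hom object from one presheaf to another is a limit of exponentials of the values of the second. As $\phi^*$ is an equivalence, $LT(t,\phi h)$ is the hom object from $LT(\phi-,t)$ to $LH(-,h)$. It is therefore an $(m-1)$-category. The conditions on the unit and counit are self-dual, so $\phi^*$ is also an equivalence on copresheaves. Thus $LT(t,t')$ is the hom object from $LT(t',\phi-)$ to $LT(t,\phi-)$, and it too is an $(m-1)$-category. Hence so is $T(t,t')$.
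\end{proof}

\begin{lem}\label{lem:spaces}
A map of spaces that is a Morita equivalence of $(\infty,m)$-categories is an equivalence.
\end{lem}

\begin{proof}
For $m\geq1$, its unit and counit maps are maps of spaces, so they are equivalences by induction. The unit maps show that it is an inclusion of components, and the counit maps show that it meets every component.
\end{proof}

\section{Colimits of \texorpdfstring{$n$}{n}-categories}\label{sec:main}

We keep the notation of \S\ref{sec:collages}. Call a map in $\Bim(A,B)$, for $A,B\in\cU$, a Morita equivalence if all of its components are. By Proposition \ref{prop:Morita}\ref{mor:sat}, such maps are closed under composition, colimits, and the action of $\cV$. Tensor products are built from products and colimits, so these maps are also closed under tensoring with a fixed bimodule, and in particular under extension.

We first show that the Ore condition propagates from corepresentable diagrams to all diagrams.

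\begin{prop}\label{prop:homformula}
Suppose that $W$ is Ore, and let $D\colon\cK\to\cU$ be any diagram. Then every object of $W*D$ is equivalent to some $[v,y]$, and all the maps \eqref{eq:lambda} are Morita equivalences.
\end{prop}

\begin{proof}
Let $O$ be a coproduct of corepresentable diagrams.

\emph{Step 1: $\lambda(y,z)$ is a Morita equivalence for all $y\in O(m)$ and $z\in O(m')$.} If $y$ and $z$ lie in the same summand, this is the Ore condition. Otherwise its source and target are both empty.

\emph{Step 2: $\mu(P,Q)$ is a Morita equivalence for all $P,Q\in\Bim(O,O)$.} Its source and target preserve colimits in each variable. By Lemma \ref{lem:diagrams}\ref{dia:gen}, we may assume that $P=S\cdot F(m,a,y)$ and $Q=S'\cdot F(m',z,b)$. Then $P$ is the extension along $a$ of $P'=S\cdot F(m,1,y)\in\Bim(\cK_m,O)$, and $Q$ is the extension along $b$ of $Q'=S'\cdot F(m',z,1)\in\Bim(O,\cK_{m'})$. Extension in the outer variables commutes with $\otimes$ and with $\Phi$, so $\mu(P,Q)$ is an extension of $\mu(P',Q')$. Lemma \ref{lem:key}, with $I=\one$, $G=S$, and $G'=S'$, identifies $\mu(P',Q')$ with $(S\times S')\cdot\lambda(y,z)$. Now use Step 1.

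\emph{Step 3: $\mu(P_1,\dots,P_r)$ is a Morita equivalence for all $P_i\in\Bim(O,O)$.} For $r=0$ we mean the equivalence $\Phi(O\times\two)\simeq\Phi O\times\two$, and for $r=1$ the map is the identity. For $r\geq2$, naturality of $\lambda$ along the counit $P_1\otimes P_2\to P_1\amalg_OP_2$ gives
\[
\mu(P_1,\dots,P_r)\simeq(\mu(P_1,P_2)\otimes1)\circ\mu(P_1\otimes P_2,P_3,\dots,P_r).
\]
We conclude by induction and Step 2.

\emph{Step 4: free diagrams.} For $P\in\Bim(O,O)$ put $\Ten_OP=P\amalg_{O\amalg O}O$, with structure map $e\colon O\to\Ten_OP$. Pointwise this is the construction of \ref{A1}, and $\Phi\Ten_OP\simeq\Ten_{\Phi O}\Phi P$. The fold maps $P\amalg_O\dots\amalg_OP\to\Ten_OP$ identify $(\Ten_OP)(e,e)$ with $\coprod_rP^{\otimes r}$. Their images under $\Phi$ identify the target of $\lambda(e,e)$ with $\coprod_r(\Phi P)^{\otimes r}$. By naturality, $\lambda(e,e)$ is the coproduct of the maps $\mu(P,\dots,P)$. It is a Morita equivalence by Step 3.

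\emph{Step 5: all diagrams.} Given $D$, $y$, and $z$, choose $O$ and a pointwise essentially surjective map $e\colon O\to D$ that has $y$ and $z$ among its components. By Lemma \ref{lem:diagrams}\ref{dia:adj}, $\Ten_O$ is left adjoint to $(-)(e,e)$. The resulting comonad gives an augmented simplicial diagram $D_\bullet\to D$ under $O$ in which each $D_r$ is free. It becomes split after applying $(-)(e,e)$. Hence $|D_\bullet(e,e)|\simeq D(e,e)$, and \ref{A2}, applied pointwise, gives $|D_\bullet|\simeq D$.

It follows that $|\Phi D_\bullet|\simeq\Phi D$. Each $\Phi O\to\Phi D_r$ is essentially surjective, being free. By \ref{A2}, so is $\Phi O\to\Phi D$, which proves the claim about objects. By \ref{A2} again, the map $\lambda(e,e)$ for $D$ is the geometric realization of the corresponding maps for the $D_r$. So it is a Morita equivalence by Step 4.

Finally, $D(e,e)$ is the coproduct of the extensions of its blocks, which are indexed by pairs of summands of $O$. The functor $\Phi$ preserves this decomposition. Thus $\lambda(y,z)$ is a block of $\lambda(e,e)$, and is a Morita equivalence.
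\end{proof}

For the converse, we must extract the Ore condition from a hypothesis that mentions only truncatedness. The following notion is the bridge.

\begin{defn}
A map $\phi\colon H\to T$ of $(\infty,m)$-categories is \textbf{negligible} if
\[
(H\times S)\po{H\times S_0}(T\times S_0)
\]
is an $m$-category for every map $S_0\to S$ from an arbitrary $(\infty,m)$-category to an $m$-category.
\end{defn}

It is essential that $S_0$ need not be truncated. We can nevertheless test against it using diagrams of $n$-categories, by hiding $S_0$ in a category of factorizations.

\begin{lem}\label{lem:negligible}
If $\cK$ is an $(n+1)$-category and $W$ is $n$-flat, then every Ore map of $W$ is negligible.
\end{lem}

\begin{proof}
Let $O=\cK_j$, $y\in O(k)$, and $z\in O(k')$. Let $\phi\colon H\to T$ be the component of $\lambda(y,z)$ at $(v,v')$, and let $S_0\to S$ be a map in $\cV$ with $S\in\Cat_{n-1}$.

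The category $\Theta_{n-1}\subset\Cat_{n-1}$ is dense in $\cV$ \cite{Rezk,BSP}, and every small $(\infty,1)$-category receives a cofinal functor from a poset \cite[4.2.3.15]{HTT}. So $S_0$ is the colimit in $\cV$ of a diagram $G\colon I\to\Cat_{n-1}$ with $I$ a poset. Regard $G$ as an object of $\Bim(\one,I)$, and let $G'\in\Bim(I,\one)$ be terminal. Then $G\otimes_IG'\simeq S_0$.

Form $P$ and $Q$ as in Lemma \ref{lem:key}, so that $P\otimes Q\simeq S_0\cdot O(y,z)$, and define
\[
D=\Bigl(P\po{O\times I}Q\Bigr)\po{S_0\cdot O(y,z)}S\cdot O(y,z).
\]
We list the nonempty hom objects of $D(m)$ using Lemma \ref{lem:collage}\ref{col:attach}. They are hom objects of $\cK_k(m)$, of $O(m)\times I$, or of $\cK_{k'}(m)$, or the products \eqref{eq:PQ}, or products of $S$ with a hom object of $O(m)$. All of these are $(n-1)$-categories. Thus $D$ is a diagram of $n$-categories, and $\Phi D$ is an $n$-category.

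On the other hand, $\Phi D$ is the pushout of
\[
\Phi P\po{\Phi O\times I}\Phi Q\longleftarrow S_0\cdot\Phi(O(y,z))\longrightarrow S\cdot\Phi(O(y,z)).
\]
The left-hand map is given by $\mu(P,Q)$, which is $S_0\cdot\lambda(y,z)$ by Lemma \ref{lem:key}. By Lemma \ref{lem:collage}\ref{col:attach}, the hom object of $\Phi D$ from $v$ to $v'$ is $(T\times S_0)\amalg_{H\times S_0}(H\times S)$. So this is an $(n-1)$-category.
\end{proof}

\begin{prop}\label{prop:negligible}
Every negligible map of $(\infty,m)$-categories is a Morita equivalence.
\end{prop}

\begin{proof}
Let $\phi\colon H\to T$ be negligible, and suppose first that $m=0$. The test maps $\varnothing\to\one$ and $\one\to\one$ show that $H$ and $T$ are sets. For the test map from the circle $S^1\to\one$, the pushout is the disjoint union over $t\in T$ of the joins of $\phi^{-1}(t)$ with $S^1$. Such a join is a circle if $\phi^{-1}(t)$ is empty, and a nontrivial wedge of 2-spheres if $\phi^{-1}(t)$ has at least two elements. So $\phi$ is a bijection.

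Now let $m\geq1$. By induction, it suffices to show that the unit and counit maps of $\phi$ are negligible.

Regard $\phi$ as a weight $W_\phi$ on $\cK=\two$, with $W_\phi(1)=H$ and $W_\phi(0)=T$. Then
\begin{equation}\label{eq:arrowweight}
W_\phi*(C_0\to C)\simeq(H\times C)\po{H\times C_0}(T\times C_0),
\end{equation}
so $W_\phi$ is $m$-flat. For the unique map $y\colon\cK_1\to\cK_0$ we have $\Phi y=\phi$ and $\cK_0(y,y)=\cK_1\times\two$. The components of $\lambda(y,y)$ are therefore the unit maps of $\phi$. They are negligible by Lemma \ref{lem:negligible}, applied with $n=m$.

For the counit maps, write $M=T(1,\phi)\otimes_HT(\phi,1)$. Let $S_0\to S$ be a map of $(\infty,m-1)$-categories with $S\in\Cat_{m-1}$. Then $\Sigma S$ is an $m$-category, and hence so is
\begin{equation}\label{eq:suspension}
(H\times\Sigma S)\po{H\times\Sigma S_0}(T\times\Sigma S_0).
\end{equation}
This is a pushout of collages. By Lemma \ref{lem:collage}\ref{col:ext}, it is the collage of the bimodule
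\[
(t,t')\longmapsto(M(t,t')\times S)\po{M(t,t')\times S_0}(T(t,t')\times S_0).
\]
These objects are therefore $(m-1)$-categories, so $M(t,t')\to T(t,t')$ is negligible.
\end{proof}

\begin{again}{Theorem \ref{thm:main}}
Let $n\geq1$ and let $\cK$ be a small $(n+1)$-category. A weight $W\colon\cK^\op\to\Cat_{(\infty,n)}$ is $n$-flat if and only if it is Ore and all of its hom weights are $(n-1)$-flat. In that case \eqref{eq:lambda} is a Morita equivalence for every diagram $D$ of $(\infty,n)$-categories.
\end{again}

\begin{proof}
Suppose that $W$ is $n$-flat. It is Ore by Lemma \ref{lem:negligible} and Proposition \ref{prop:negligible}. Let $P$ be a diagram of $(n-1)$-categories on $\cK\ang{k,k'}$. The corresponding diagram of collages takes values in $n$-categories, because $\cK_k$ and $\cK_{k'}$ do. So $\Phi P$ is an $n$-category, and $W\ang{v,v'}*P$ is an $(n-1)$-category by \eqref{eq:homweight}.

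Conversely, suppose that $W$ is Ore and that its hom weights are $(n-1)$-flat. Proposition \ref{prop:homformula} gives the last sentence of the theorem. If $D$ is a diagram of $n$-categories, then the source of \eqref{eq:lambda} is an $(n-1)$-category. So is its target, by Proposition \ref{prop:Morita}\ref{mor:trunc}. Every hom object of $W*D$ is such a target, so $W*D$ is an $n$-category.
\end{proof}

The category $\cK\ang{k,k'}$ need not be an $n$-category. This does not prevent us from applying the theorem again to the hom weights.

\begin{lem}\label{lem:truncate}
Let $n\geq0$, let $\cK$ be enriched in $\Cat_{(\infty,n)}$, and let $\tau\cK$ be the $(n+1)$-category obtained by applying $\tau$ to its hom objects. A weight on $\cK$ is $n$-flat if and only if its left Kan extension to $\tau\cK$ is.
\end{lem}

\begin{proof}
The functors between two $n$-categories form an $n$-category, so every diagram of $n$-categories on $\cK$ is restricted from $\tau\cK$. The weighted colimit of a restricted diagram is the colimit weighted by the left Kan extension.
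\end{proof}

It remains to treat the last step of the recursion.

\begin{proof}[Proof of Proposition \ref{prop:zero}]
Suppose that $W$ is $0$-flat. For $X'\subset X$, the pushout $X\amalg_{X'}X$ of diagrams of spaces is set-valued. So $(W*X)\amalg_{W*X'}(W*X)$ is a set, which forces the map of sets $W*X'\to W*X$ to be injective.

Conversely, any $Y\colon\cK\to\Set$ is the union of a continuous chain of subfunctors that starts from $\varnothing$ and adjoins one element at a time. Each step has the form $Y_{\alpha+1}=Y_\alpha\amalg_{X'}X$, where $X$ is generated by the new element and $X'=X\cap Y_\alpha$. Pushouts of sets along injections and filtered colimits of sets are also colimits of spaces. By induction each $W*Y_\alpha$ is a set, and hence so is $W*Y$.
\end{proof}

\section{Conical colimits and pushouts}\label{sec:applications}

We prove Theorem \ref{thm:conical} in a slightly more general form. The statement in the introduction is the case of the terminal weight.

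\begin{again}{Theorem \ref{thm:conical}}
Let $n\geq1$. A set-valued weight $W$ on a $1$-category $\cK$ is $n$-flat if and only if its category of elements $J$ satisfies the Ore conditions.
\end{again}

\begin{proof}
Here $\cK\ang{k,k'}$ is the ordinary category of cospans, and $W\ang{v,v'}$ is set-valued. Its category of elements is the category of cospans in $J$ from $(k,v)$ and $(k',v')$.

Consider the Ore map for a span $k\xleftarrow{g}j\xrightarrow{f}k'$. If $g^*v\neq f^*v'$, its source and target are empty. Otherwise the span lifts to $J$, the target is a point, and the source is the classifying space of the category of cocones on the lifted span. By Lemma \ref{lem:spaces}, $W$ is Ore if and only if every span in $J$ has a weakly contractible category of cocones.

Suppose that $W$ is $n$-flat. It is Ore by Theorem \ref{thm:main}, so \ref{O1} holds. Given $fe=ge$ in $J$, consider the cocones $(p,q)$ on the span $(e,fe)$. Call one \emph{good} if $tp=tqf$ for some $t$. If $(hp,hq)$ is good, then so is $(p,q)$. The converse follows by applying \ref{O1} to $t$ and $h$. The category of cocones is connected and $(f,1)$ is good, so $(g,1)$ is good. This is \ref{O2}.

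Now suppose that $J$ satisfies \ref{O1} and \ref{O2}. Then each coslice $x/J$ is filtered. Recall that the category of elements of a covariant set-valued functor on a filtered category has filtered components. The category of cospans from $x$ and $x'$ has this form, over $x/J$. So colimits with respect to hom weights are coproducts of filtered colimits, and the hom weights are $(n-1)$-flat.

The category of cocones on a span $x\xleftarrow{g}w\xrightarrow{f}x'$ also has this form, for the functor $p\mapsto\{q: pg=qf\}$ on $x/J$. The colimit of this functor is nonempty by \ref{O1} and has at most one element by \ref{O2}. So the category of cocones is filtered, hence weakly contractible. Thus $W$ is Ore, and it is $n$-flat by Theorem \ref{thm:main}.
\end{proof}

\begin{again}{Theorem \ref{thm:sieve}}
Let $n\geq1$ and let $A$ be a sieve in an $n$-category $B$. The inclusion $\Cat_n\hookrightarrow\Cat_{(\infty,n)}$ preserves all pushouts along $A\subset B$ if and only if the weight $B(-,b)|_A$ is $(n-1)$-flat for each object $b$. If $B$ is a $1$-category and $n\geq2$, this holds if and only if each comma category $A/b$ satisfies the Ore conditions.
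\end{again}

\begin{proof}
For $b\in A$ the weight is representable, hence flat. Write $B$ as the collage of $M\in\Bim(A,B')$. By Lemma \ref{lem:collage}\ref{col:ext}, its pushout along $F\colon A\to C$ contains $C$ and $B'$ fully faithfully, and the only other nonempty hom objects are
\[
(B\amalg_AC)(c,b)\simeq M(-,b)*C(c,F-).
\]
So the condition is sufficient. It is necessary because every diagram of $(n-1)$-categories on $A$ has the form $C(c,F-)$: regard it as an object of $\Bim(\one,A)$ and let $C$ be its collage. The last sentence follows from Theorem \ref{thm:conical}, since $A/b$ is the category of elements of $B(-,b)|_A$.
\end{proof}

\begin{ex}
The cases $n=1$ and $n\geq2$ of Theorem \ref{thm:sieve} are independent. Consider the sieve $J\subset J^\triangleright$, whose new weight is terminal.
\begin{enumerate}[label=(\roman*)]
\item A nontrivial group $J$ satisfies the Ore conditions, but the colimit of the one-point diagram is its classifying space. So pushouts along $J\subset J^\triangleright$ are always $(\infty,n)$-categorical for $n\geq2$, but not for $n=1$.
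\item Let $J$ be the category of finite ordinals and order-preserving injections. It fails \ref{O2}, so for every $n\geq2$ some pushout along $J\subset J^\triangleright$ is not $(\infty,n)$-categorical. But all of them are for $n=1$. Indeed, Isbell proved that $J$-indexed colimits of abelian groups are exact \cite{Isbell}. So the homotopy colimit of any $X\colon J\to\Set$ has no homology in positive degrees. The same holds for its covering spaces, which are again of this form. A nontrivial cyclic subgroup of a fundamental group would give a covering with nonzero $H_1$. Hence all components are simply connected and acyclic, and the terminal weight is $0$-flat.
\end{enumerate}
\end{ex}

\begin{ex}
Let $\cK$ be a 1-category and let $W(k)=k/\cK$ be the weight for lax colimits. For $v\colon k\to l$ and $v'\colon k'\to l'$, the hom weight $W\ang{v,v'}$ is the coproduct, over $\alpha\colon l\to l'$, of the weights represented by the cospans $(l',\alpha v,v')$. The source of \eqref{eq:lambda} is thus $\coprod_\alpha D(l')(\alpha vy,v'z)$, as in the Grothendieck construction. When $D=\cK_j$, this is the set of maps from $vy$ to $v'z$ in $j/\cK$. So $W$ is Ore, and it is $n$-flat for all $n\geq1$.

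By Theorem \ref{thm:sieve}, for $n\geq2$, freely adjoining a lax cocone to a diagram $\cK\to A$ in an $n$-category gives a sieve along which all pushouts are $(\infty,n)$-categorical. The case $\cK=\one$ is the pushout of the basic Dwyer map $0\colon\one\to\two$.
\end{ex}

For weights on the arrow category, the whole recursion can be carried out explicitly. Call a functor $\phi\colon H\to T$ \emph{$n$-flat} if the weight $W_\phi$ of \eqref{eq:arrowweight} is $n$-flat.

\begin{cor}\label{cor:arrow}
A map of spaces is $0$-flat if and only if it is an injection of sets. For $n\geq1$, a functor of $(\infty,n)$-categories is $n$-flat if and only if its unit maps are Morita equivalences and its counit maps are $(n-1)$-flat.
\end{cor}

\begin{proof}
An injection of sets is clearly $0$-flat. For the converse, test against the maps to a point from the sets with zero, one, and two elements.

Let $n\geq1$. An Ore map is an equivalence whenever one leg of its span is an identity, because the collages $O(y,1)$ and $O(1,z)$ are extensions of unit bimodules and so are preserved by $\Phi$. The remaining Ore maps of $W_\phi$ are the unit maps, as in the proof of Proposition \ref{prop:negligible}. For $t,t'\in T$, the calculation of \eqref{eq:suspension} identifies $W_\phi\ang{t,t'}$ with the weight given by the counit map at $(t,t')$.

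The other hom weights are weights on $\one$, given by hom objects of $H$ or $T$. The stated conditions already force these to be $(n-1)$-categories, using Proposition \ref{prop:Morita}\ref{mor:trunc}. Now apply Theorem \ref{thm:main}.
\end{proof}

For instance, a functor $H\to T$ of 1-categories is $1$-flat exactly when it is fully faithful and each morphism of $T$ has an empty or weakly contractible category of factorizations through $H$. Compare the discussion of pushout products in \cite{HRS}.

\begin{ex}\label{ex:Morita}
Let $E\to R$ be the inclusion of the free-living idempotent into the free-living retraction. It is a Morita equivalence of $(\infty,1)$-categories. Its suspension $\phi\colon\Sigma E\to\Sigma R$ is a Morita equivalence of $(\infty,2)$-categories: the only unit and counit maps to check are $E\to R$ and $R\amalg_ER\to R$, and Proposition \ref{prop:Morita}\ref{mor:sat} applies to the second.

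For any functor $C_0\to C$ of 2-categories, the map $\Sigma E\times C\to W_\phi*(C_0\to C)$ is a pushout of $\phi\times C_0$. So it is a Morita equivalence, and its target is a 2-category by Proposition \ref{prop:Morita}\ref{mor:trunc}. Thus $W_\phi$ is $2$-flat, although its Ore map $E\to R$ is not an equivalence.
\end{ex}

\begin{thebibliography}{HORR24}

\bibitem[BSP21]{BSP} C.~Barwick and C.~Schommer-Pries, \emph{On the unicity of the theory of higher categories}, J. Amer. Math. Soc. 34 (2021).

\bibitem[CC26]{Cauchy} \emph{Cauchy completeness and dualizability in higher category theory}, preprint, arXiv:2612.51052.

\bibitem[DK80]{DK} W.~G. Dwyer and D.~M. Kan, \emph{Calculating simplicial localizations}, J. Pure Appl. Algebra 18 (1980).

\bibitem[GZ67]{GZ} P.~Gabriel and M.~Zisman, \emph{Calculus of fractions and homotopy theory}, Springer, 1967.

\bibitem[GJF19]{GJF} D.~Gaiotto and T.~Johnson-Freyd, \emph{Condensations in higher categories}, arXiv:1905.09566.

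\bibitem[GH15]{GH} D.~Gepner and R.~Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. 279 (2015).

\bibitem[GHN17]{GHN} D.~Gepner, R.~Haugseng, and T.~Nikolaus, \emph{Lax colimits and free fibrations in $\infty$-categories}, Doc. Math. 22 (2017).

\bibitem[GHe26]{GepnerHeine} D.~Gepner and H.~Heine, \emph{Colimits in oriented category theory}, arXiv:2608.02592.

\bibitem[HORR23]{Pasting} P.~Hackney, V.~Ozornova, E.~Riehl, and M.~Rovelli, \emph{An $(\infty,2)$-categorical pasting theorem}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem[HORR24]{HORR} P.~Hackney, V.~Ozornova, E.~Riehl, and M.~Rovelli, \emph{Pushouts of Dwyer maps are $(\infty,1)$-categorical}, Algebr. Geom. Topol. 24 (2024), arXiv:2205.02353.

\bibitem[HRS25]{HRS} P.~J. Haine, M.~Ramzi, and J.~Steinebrunner, \emph{Fully faithful functors and pushouts of $\infty$-categories}, arXiv:2503.03916.

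\bibitem[Hau15]{Haugseng} R.~Haugseng, \emph{Rectification of enriched $\infty$-categories}, Algebr. Geom. Topol. 15 (2015).

\bibitem[Hei23]{Heine} H.~Heine, \emph{An equivalence between enriched $\infty$-categories and $\infty$-categories with weak action}, Adv. Math. 417 (2023).

\bibitem[Hen26]{Henry} S.~Henry, \emph{Rewriting and presentations of quasicategories}, arXiv:2608.02529.

\bibitem[Hin20]{Hinich} V.~Hinich, \emph{Yoneda lemma for enriched $\infty$-categories}, Adv. Math. 367 (2020).

\bibitem[Hin23]{HinichColimits} V.~Hinich, \emph{Colimits in enriched $\infty$-categories and Day convolution}, Theory Appl. Categ. 39 (2023).

\bibitem[Isb74]{Isbell} J.~R. Isbell, \emph{Exact colimits.~I}, Ann. of Math. 100 (1974).

\bibitem[Law73]{Lawvere} F.~W. Lawvere, \emph{Metric spaces, generalized logic, and closed categories}, Rend. Sem. Mat. Fis. Milano 43 (1973).

\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

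\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[RZ25]{RZ} D.~Reutter and M.~Zetto, \emph{Enriched $\infty$-categories as marked module categories}, arXiv:2501.07697.

\bibitem[Rez10]{Rezk} C.~Rezk, \emph{A cartesian presentation of weak $n$-categories}, Geom. Topol. 14 (2010).

\end{thebibliography}

\end{document}
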